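# Morphing Convex Polyhedra with Polynomial Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinitz proved that two convex polyhedra with the same graph and orientation can be deformed into each other through convex polyhedra. We prove that this can be done with only a polynomial loss of resolution: if both polyhedra have resolution at least $\delta\le 1/2$, then the resolution is at least $\delta^{O(1)}$ at every instant. For $n$ vertices, the morph has at most $9n$ steps in which vertices move along straight lines, and this is asymptotically optimal. If all speeds must be constant within each step, then $\delta^{-O(1)}$ steps suffice. For simplicial polyhedra on a grid of polynomial size, every step can start and end on a grid of polynomial size.

## 1 Introduction

A *morph* deforms one realization of a combinatorial structure continuously into another. The subject goes back to Steinitz [23], who proved that two convex polyhedra with the same graph and orientation are joined by a morph that keeps the faces planar and the polyhedron convex. Cairns [7] later proved the analogous statement for straight-line drawings of plane triangulations. For a morph to be displayed or stored, its trajectories should be simple and its features should not become too small.

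For planar drawings, the first requirement was settled by Angelini *et al.* [2], who showed that $\Theta(n)$ linear steps are sufficient and sometimes necessary; see also [1], and [3] for convex drawings. They singled out the second requirement, good resolution, as the main challenge of the area. Morphs on polynomial grids have been given for Schnyder drawings [5], for trees [4], and for drawings whose edges may bend [6].

For polyhedra the problem is more constrained, since faces must remain planar and dihedral angles must not flatten. The standard approach encodes a polyhedron by positive weights on its edges [22]. One can then interpolate the weights, as Floater and Gotsman [15] do in the plane. However, Di Battista and Frati [12] showed that such interpolation can lose an exponential factor in resolution already for planar drawings. We know of no published subexponential bound on the loss of resolution in Steinitz's theorem.

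In this paper we prove a polynomial bound, for all convex polyhedra. The *resolution* of a polyhedron is the least distance between a vertex and the plane of a face not containing it, divided by the diameter. Given two $n$-vertex polyhedra with the same graph and orientation and with resolution at least $\delta\le1/2$, we construct convex morphs of resolution at least $\delta^{O(1)}$ in two models.

- If vertices move on straight lines, linearly in homogeneous coordinates, then $9n$ steps suffice (Theorem 3). When there is a triangular face, all but two steps are ordinary linear steps.
- If only linear steps are allowed, then $\delta^{-O(1)}$ steps suffice (Theorem 5).

For simplicial polyhedra with $O(\log n)$-bit integer coordinates, this yields polynomially many linear steps between polyhedra with $O(\log n)$-bit integer coordinates (Theorem 6). This answers, for such polyhedra, the question asked for planar drawings in [1].

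Our algorithm changes one edge weight per step. In the plane this device is due to Chambers *et al.* [9] and to Erickson and Lin [13]. Each change may cost a polynomial factor in resolution, and the difficulty is to keep these losses from multiplying. Our main ingredient is a way of splicing two weightings along a *seam*, which consists of a very heavy path next to a very light cut. Each side of the seam inherits its resolution directly from one of the two given polyhedra, wherever the seam is. We sweep the seam across the graph, using correlation inequalities for random spanning trees to control the passage from one position to the next.

The lower bound adapts the rotation argument of [2] to a twisted stack of triangles.

Section 2 contains definitions and tools, and Section 3 describes the algorithm. Section 4 deals with linear steps and grid coordinates, Section 5 proves the lower bound, and Section 6 lists open problems.

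## 2 Preliminaries

All constants hidden in exponents are absolute. The parameters $Q$ and $K$ are always at least the number $n$ of vertices.

### 2.1 Polyhedra and Resolution

A *polyhedron* is a three-dimensional convex polytope in $\mathbb R^3$ with labeled vertices. Two polyhedra are *equivalent* if they have the same graph and every face has the same cyclic order when seen from outside. A polyhedron is *simplicial* if all its faces are triangles.

A polyhedron is *$Q$-tame* if it lies in the ball of radius $Q$ about the origin, and every vertex has distance at least $1/Q$ from the plane of every face not containing it. Its resolution is then at least $1/(2Q^2)$. The definition directly implies the following.

- Vertices have mutual distance at least $1/Q$, and three consecutive vertices of a face span a triangle of area at least $1/(2Q^2)$.
- The angle between the normals of adjacent faces has sine at least $1/(2Q^2)$. The unit normals of three consecutive faces around a vertex have determinant at least $1/(4Q^4)$ in absolute value.
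- The barycenter of the vertices has distance at least $1/(nQ)$ from every face plane.
- If $P$ contains the ball of radius $1/Q$ about the origin, then its *polar* $P^\circ=\{y:\langle x,y\rangle\le1\ \forall x\in P\}$ is $Q^3$-tame.

By a packing argument, a polyhedron of resolution at least $\delta$ has at most $(3/\delta)^3$ vertices.

**Lemma 1.** *There is a constant $c$ with the following property. Move each vertex of a $Q$-tame polyhedron by at most $Q^{-c}$, so that the vertices of each face remain coplanar. Then the new points are the vertices of an equivalent $2Q$-tame polyhedron.*

**Proof:** Within the ball of radius $2Q$, each face plane moves by at most $Q^{O(1)-c}$. Hence every face remains a strictly convex polygon, and all other vertices stay on its inner side at distance at least $1/(2Q)$. These polygons are therefore faces of the new convex hull. They form a closed surface, so there are no other faces. $\square$

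### 2.2 Morphing

In a *straight step*, each vertex $v$ moves from $v_0$ to $v_1$ according to
$$v(t)=\frac{(1-t)\,v_0+t\lambda_v\,v_1}{(1-t)+t\lambda_v},\qquad 0\le t\le1,$$
for some $\lambda_v>0$. The step is *linear* if every $\lambda_v$ equals $1$. A *convex morph* is a sequence of steps during which the points are always the vertices of a polyhedron equivalent to the initial one. The polyhedra at the ends of the steps are its *frames*. A convex morph is *$Q$-tame* if the polyhedron is $Q$-tame at every instant and all $\lambda_v$ lie in $[1/Q,Q]$.

A projective map is *$Q$-admissible* for $P$ if it is given by a $4\times4$ matrix $B$ with three properties: $\det B>0$; the entries of $B$ and $B^{-1}$ have absolute value at most $Q$; and the last coordinate $D(x)$ of $B(x,1)$ is at least $1/Q$ on $P$.

**Lemma 2.** *If $P$ is $Q$-tame and $B$ is $Q$-admissible for $P$, then there is a $Q^{O(1)}$-tame morph from $P$ to $B(P)$ with five straight steps, four of which are linear.*

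**Proof:** Let $\phi$ be the signed distance from a face plane, viewed as a row vector. Then $\phi B^{-1}$ has coefficients bounded by $Q^{O(1)}$ and takes the value $\phi(v)/D(v)$ at the image of $v$. Hence admissible images of $P$ are $Q^{O(1)}$-tame, and it suffices to move through $Q^{O(1)}$-admissible maps.

Fix $x_0\in P$ and translate by $-x_0$. Next perform the straight step $(x-x_0)/(1-t+tD(x))$, whose matrix has determinant $1-t+tD(x_0)\ge1/Q$. The map that remains is affine and preserves orientation. Its linear part is the product of a positive definite matrix and two rotations by angles at most $\pi/2$. Interpolate each factor linearly from the identity, including the final translation in the last step. All singular values stay between $Q^{-O(1)}$ and $Q^{O(1)}$. $\square$

### 2.3 Equilibrium Drawings and Liftings

Let $G$ be a 3-connected plane graph whose outer face is a triangle $r_1r_2r_3$. Its vertices are the *roots*, and we place them at $(0,0)$, $(1,0)$, and $(0,1)$. For points in the plane, write $[a,b,c]=\det(b-a,c-a)$. For a placement $p$, write $[a,b,c]_p=[p_a,p_b,p_c]$.

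A *weighting* $\omega$ assigns a positive number to each inner edge. A vertex $v$ is *in equilibrium* if $\sum_w\omega_{vw}(p_w-p_v)=0$.

**Theorem 1** (Tutte [24], Maxwell; see [22]). *For every weighting there is a unique placement $p$ with all inner vertices in equilibrium. It is a planar drawing of $G$ with strictly convex faces. There are affine functions $z_f$, one per inner face and unique up to a common affine summand, such that*
$$z_g(x)-z_f(x)=\omega_{vw}\,[p_v,p_w,x]\tag{1}$$
*whenever $f$ is to the left and $g$ is to the right of the edge from $v$ to $w$. The function $z=\min_f z_f$ equals $z_f$ on $f$. If $z_0$ is the affine function agreeing with $z$ at the roots, then the region between the graphs of $z_0$ and $z$ is a polyhedron with graph $G$.*

Denote this polyhedron by $P(\omega)$. We normalize it so that one fixed inner face is horizontal and $z_0(1/3,1/3)=0$.

The *reciprocal placement* is $q_f=-\nabla z_f$. With $J$ the counterclockwise rotation by $\pi/2$, equation (1) gives
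$$q_f-q_g=\omega_{vw}\,J(p_w-p_v).\tag{2}$$
Thus three inner faces in counterclockwise order around a vertex have positive determinant in $q$. Moreover, a face with no outer edge is in equilibrium in the dual graph with weights $1/\omega$, because its edge vectors sum to zero.

A weighting is *$K$-sound* if all weights lie in $[1/K,K]$ and all inner faces of its drawing have area at least $1/K$. The next two lemmata show that soundness and tameness are polynomially equivalent.

**Lemma 3.** *If $\omega$ is $K$-sound, then any three consecutive vertices of a face span an area of at least $K^{-O(1)}$, and $P(\omega)$ is $K^{O(1)}$-tame. Further, $P(\omega)$ contains a ball of radius $K^{-O(1)}$ whose center and radius depend only on $K$.*

**Proof:** Let $x$ be a point of the outer triangle at distance $\rho>0$ from an inner face $f$. The set $\operatorname{conv}(f\cup\{x\})\setminus f$ contains the copy of $f$ scaled by $\rho/2$ about $x$. It is covered by the triangles joining $x$ to the edges of $f$ visible from $x$, all of which are inner edges. Applying (1) to the edge with the largest triangle gives
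$$z_f(x)-z(x)\ge\rho^2/(2nK^2).\tag{3}$$

*Edges.* Let $e$ separate $f$ from $g$. The face $g$ has perimeter less than $4$, so it contains a disk of radius $1/(4K)$. At the center of this disk, $z_f-z=z_f-z_g\le\sqrt2K|e|$. By (3), $|e|\ge K^{-O(1)}$.

*Angles.* A face with an angle $\alpha$ lies in a sector of area $\alpha$, so all angles are at least $1/K$. Suppose that an angle equals $\pi-2\beta$ with $\beta\le1/(2K)$. Its apex is an inner vertex. Every other edge there, and there is at least one, makes an angle of at least $\pi/2+1/(2K)$ with the bisector. Equilibrium along the bisector gives $2\sqrt2K\sin\beta\ge K^{-O(1)}$. This proves the first claim.

*Distances.* Among the vertices of a convex polygon that are not on a given side, one closest to the line of that side is adjacent to the side. Hence each vertex $u$ has distance at least $K^{-O(1)}$ from the non-incident edges of its own faces. A segment from $u$ to any other non-incident edge meets one of these first. So the same bound holds for all edges and faces not containing $u$.

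By (2), all slopes are at most $K^{O(1)}$. Inequality (3) now gives the required distances from the planes of the inner faces. Each function $z_f-z_0$ is nonnegative at the roots and is at least $K^{-O(1)}$ at a root not on $f$. It is therefore at least $K^{-O(1)}$ at every inner vertex and at $(1/3,1/3)$. This gives the distances from the base plane, as well as the ball. $\square$

**Lemma 4.** *Let $P$ be $Q$-tame, with a triangular face $r_1r_2r_3$ that is clockwise when seen from outside. Then a $Q^{O(1)}$-admissible map takes $P$ to $P(\omega)$ for some $Q^{O(1)}$-sound weighting $\omega$.*

**Proof:** Apply the affine map that takes the roots to their standard positions in the plane $z=0$ and the inner unit normal to $(0,0,1)$. The center $o$ of the triangle then has distance at least some $h=Q^{-O(1)}$ from all other face planes. Next apply
$$x\mapsto o+\frac{x-o}{1+2z/h}.$$
A face inequality $\langle\nu,x-o\rangle\le h_f$, with $|\nu|=1$ and $h_f\ge h$, becomes $\langle\nu,x-o\rangle+2h_fz/h\le h_f$. The coefficient of $z$ is now at least $1$. Thus all faces other than the base are upper faces of slope at most $1$.

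Their projections form a drawing of $G$ in which three consecutive vertices of a face span an area of at least $Q^{-O(1)}$. Define $\omega$ by (1). Summing (1) around an inner vertex proves equilibrium. Evaluating (1) at the vertex following $w$ on $f$ gives $Q^{-O(1)}\le\omega_{vw}\le Q^{O(1)}$. A vertical shear yields the normalization of $P(\omega)$. $\square$

The planar part of the next lemma is an observation from [9, 13].

**Lemma 5.** *If two $K$-sound weightings $\omega$ and $\omega'$ differ on one edge, then the linear step from $P(\omega)$ to $P(\omega')$ consists of polyhedra $P(\omega'')$ with $\omega''$ $K$-sound. The coefficients of $z_0$ and of every $z_f$ are affine functions of time.*

**Proof:** Add $s$ to the weight of $e=uv$, and put $d=p_u-p_v$. Let $\varphi$ vanish at the roots and have weighted Laplacian $\mathbf 1_u-\mathbf 1_v$ at the inner vertices. Substitution shows that the new drawing is
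$$p_w-\tau\varphi(w)\,d,\qquad\text{where }\ \tau=\frac{s}{1+s(\varphi(u)-\varphi(v))}.$$
The denominator is a ratio of determinants of positive definite Laplacians. So $\tau$ is continuous and increasing in $s$, and we use it as time. The motion is parallel to $d$, hence face areas are affine in $\tau$ and soundness is preserved.

Every edge force $\omega_{ww'}(p_{w'}-p_w)$ changes by $\tau$ times a fixed multiple of $d$. This includes $e$, since $s$ times the new vector $p_u-p_v$ equals $\tau d$. The right side of (1) is the determinant of such a force and $x-p_w$. As $\det(d,d)=0$, the new face functions have the form $z_f+\tau\zeta_f$, where $\zeta_f$ is affine and constant in direction $d$. It follows that all vertex heights are affine in $\tau$. So is $z_0$, since the roots move only vertically. The vertical translation in the normalization is then affine in $\tau$ as well. $\square$

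### 2.4 Random Forests

Let $B$ be a set of vertices in a connected weighted graph. A *$B$-forest* is a spanning forest with exactly one vertex of $B$ in each tree. Random $B$-forests and random spanning trees are chosen with probability proportional to the product of their edge weights.

The following is a form of the all-minors matrix-tree theorem [8] and of total positivity for planar networks [10, 16].

**Lemma 6.** *Let a connected weighted graph be embedded in a disk, with the vertices of $B$ on its boundary. Let $a,b,c$ occur counterclockwise on a face bounded by a cycle. For a triple $S\subseteq B$, listed counterclockwise, let $\mu(S)$ be the probability that $a,b,c$ lie in three different trees of the random $B$-forest, rooted at $S$. Then $\sum_S\mu(S)\le1$, and every placement $p$ in equilibrium outside $B$ satisfies*
$$[a,b,c]_p=\sum_S\mu(S)\,[S]_p .$$

**Proof:** The events in question are disjoint. Let $I$ be the set of vertices outside $B$, and let $H$ be the matrix extending values on $B$ harmonically. By the Cauchy–Binet formula, it suffices to show that $\det H[abc,S]=\mu(S)$.

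Form a square matrix with columns $I\cup S$. Its rows are the Laplacian rows $\sum_w\omega_{vw}(\mathbf 1_v-\mathbf 1_w)$ for $v\in I$, followed by $\mathbf 1_a,\mathbf 1_b,\mathbf 1_c$. Its determinant is $Z\det H[abc,S]$, where $Z$ is the determinant of the Laplacian block on $I$.

Expand the Laplacian rows multilinearly, so that each $v\in I$ chooses a neighbor. Choices containing a cycle contribute zero, and the others are the $B$-forests. A forest contributes its weight times the determinant of the $0/1$ matrix recording the roots of $a,b,c$. This determinant is $0$ or $1$, because three disjoint paths from a face to the boundary preserve cyclic order. The same expansion shows that $Z$ is the total weight of the $B$-forests. $\square$

For a random spanning tree $T$ with weights $c$, Kirchhoff's formula states that $\Pr[e\in T]$ is $c_e$ times the effective resistance between the ends of $e$. Together with Rayleigh's monotonicity law, it gives the following standard facts [20].

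- **(F1)** If $e\notin A$, then $\Pr[e\in T\mid A\subseteq T]\le\Pr[e\in T]\le\Pr[e\in T\mid A\cap T=\emptyset]$. In particular, decreasing $c_e$ does not decrease $\Pr[A\subseteq T]$.
- **(F2)** $\Pr[e\in T]\le c_e\sum_{e'\in\pi}1/c_{e'}$ for every path $\pi$ joining the ends of $e$.
- **(F3)** $\Pr[e\notin T]\le\sum_{e'\in C\setminus\{e\}}c_{e'}/c_e$ for every cut $C$ containing $e$.

### 2.5 Canonical Orderings

**Theorem 2** (Kant [18]). *The vertices of $G$ have an ordered partition $V_1=\{r_1,r_2\},V_2,\dots,V_\kappa=\{r_3\}$ with the following properties for $k\ge2$. The graph $G_k$ induced by $V_1\cup\dots\cup V_k$ is 2-connected, and its outer cycle contains $V_k$ and the edge $r_1r_2$. The set $V_k$ is either a single vertex, or a path joined to $G_{k-1}$ by exactly two edges, one at each end. If $k<\kappa$, every vertex of $V_k$ has a neighbor outside $G_k$.*

For $k<\kappa$, the vertices outside $G_k$ therefore induce a connected graph $U_k$, which contains $r_3$ and lies in the outer face of $G_k$.

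The *rim* $R_k$ is the outer cycle of $G_k$ without the edge $r_1r_2$; we let $R_1$ be that edge. We picture the rim running from left to right, with $G_k$ below it and $U_k$ above it. The *spokes* are the inner edges between $G_k$ and $U_k$. The rim and the spokes form the *seam*.

## 3 A Morphing Algorithm

Let $\omega^s$ and $\omega^t$ be $K$-sound weightings of $G$, and let $M=K^C$ for a sufficiently large constant $C$. We use two subroutines. SPLICER combines the two weightings along a seam, and SEAM SHIFTER moves the seam by one position.

### 3.1 Splicer

For $1\le k\le\kappa$, SPLICER returns the weighting
$$\omega_k(e)=\begin{cases}\omega^s(e)&\text{if $e$ is in $G_k$ but not in $R_k$,}\\ M&\text{if $e$ is in $R_k$,}\\ 1/M&\text{if $e$ is a spoke,}\\ \omega^t(e)&\text{if $e$ is in $U_k$.}\end{cases}$$
Outer edges have no weight, so $\omega_\kappa=\omega^s$.

**Lemma 7.** *For $2\le k<\kappa$, the weighting $\omega_k$ is $M^{O(1)}$-sound.*

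**Proof:** Let $p=(x,y)$ and $q$ be the drawing and the reciprocal placement of $\omega_k$. Write $\eta$ for any quantity of absolute value at most $K^{O(1)}/M$. In this proof, the hidden exponents of $K$ do not depend on $C$.

*Position of $U_k$.* Consider an edge $vw$ of $U_k$ with $x_v>x_w$. Sum the equilibrium equations over the vertices of $U_k$ whose $x$-coordinate is at least $x_v$; this set excludes $r_3$. The edges of $U_k$ leaving the set contribute terms of one sign, and the spokes contribute at most $3n/M$ in absolute value. Hence $x_v-x_w\le3nK/M$. The same argument applies to $1-y$. Since $U_k$ is connected, all its vertices lie within $|\eta|$ of $(0,1)$.

*Position of the rim.* Let the rim be $u_0,\dots,u_\ell$, with coordinates $(x_i,y_i)$, and let $\sigma_i$ be the number of spokes at $u_i$. Equilibrium gives $|x_{i-1}-2x_i+x_{i+1}|\le nK/M$, so $x_i=i/\ell+\eta$.

Let $y_{\max}=\max_i y_i$. By the maximum principle, $0\le y\le y_{\max}$ on $G_k$. Therefore
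$$|y_{i-1}-2y_i+y_{i+1}|\le nKy_{\max}/M+n/M^2 .$$
Since $y_0=y_\ell=0$, the value $y_{\max}$ is at most $n^2$ times the right side, whence $y_{\max}\le2n^3/M^2$. Substituting this back into the equilibrium equation gives
$$M^2(y_{i-1}-2y_i+y_{i+1})=-\sigma_i+\eta .$$
So $(x_i,M^2y_i)$ is within $|\eta|$ of $(i/\ell,\bar y_i)$, where $\bar y$ vanishes at both ends and has second differences $-\sigma_i$. For $a<b<c$ we obtain
$$M^2[u_c,u_b,u_a]_p=\frac1\ell\sum_{a<i\le b<i'\le c}(\sigma_i+\dots+\sigma_{i'-1})+\eta.\tag{4}$$
Call the triple *flat* if no spoke ends strictly between $u_a$ and $u_c$. The main term of (4) is zero for flat triples and at least $1/n$ for all others.

*Faces below the rim.* Take three counterclockwise consecutive vertices of an inner face of $G_k$. Apply Lemma 6 to $G_k$, with $B$ the vertex set of the rim. The coefficients $\mu(S)$ are the same for $\omega^s$ and $\omega_k$, since these weightings agree at all vertices inside the rim.

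The vertices of a flat triple lie on one face above the rim, where their counterclockwise order is $u_a,u_b,u_c$. Hence $[u_c,u_b,u_a]$ is negative in the drawing of $\omega^s$. Every other triple has determinant at most $1$ in that drawing. By Lemmata 3 and 6,
$$\sum_{S\text{ not flat}}\mu(S)\ge K^{-O(1)}.$$
Now apply Lemma 6 to $p$ and use (4). The three chosen vertices have determinant at least $M^{-2}(K^{-O(1)}-|\eta|)$, which is at least $M^{-3}$ if $C$ is large.

*Faces above the rim.* Such a face has a vertex in $U_k$. If it also contains a rim edge, then that edge and that vertex have determinant $1/\ell+\eta$, and we are done. Otherwise the face, call it $f$, has a vertex $v\ne r_3$ in $U_k$. We apply the preceding argument to the dual graph.

Both $G_k$ and $U_k$ are connected, so the edges between them form a cycle in the dual. This cycle passes through the outer face and through distinct inner faces $s_0,\dots,s_j$, from left to right. The $i$-th spoke separates $s_{i-1}$ from $s_i$. If it ends at $u_a$, put $\xi_i=a/\ell$, so that $\xi_1\le\dots\le\xi_j$. By (2), the vector $M(q_{s_i}-q_{s_{i-1}})$ is within $|\eta|$ of $(1,\xi_i)$. Thus, for $a<b<c$,
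$$M^2[s_a,s_b,s_c]_q=\sum_{a<i\le b<i'\le c}(\xi_{i'}-\xi_i)+\eta.\tag{5}$$
Call this triple *flat* if all spokes between $s_a$ and $s_c$ end at the same rim vertex. Again the main term is zero for flat triples and at least $1/n$ otherwise.

The faces of a flat triple occur clockwise around their common rim vertex. So their determinant is negative in the reciprocal placement of $\omega^t$. Every other triple has determinant at most $K^{O(1)}$ there.

Consider the dual graph of the faces above the rim, with $B=\{s_0,\dots,s_j\}$. A face outside $B$ has all its edges in $U_k$. Hence the reciprocal placements of $\omega^t$ and $\omega_k$ are both in equilibrium outside $B$ for the weights $1/\omega^t$.

Let $f^-,f,f^+$ be counterclockwise consecutive around $v$, separated by the edges $vw$ and $vw'$. For every weighting, (2) gives
$$[f^-,f,f^+]_q=\omega_{vw}\,\omega_{vw'}\,[v,w,w']_p .\tag{6}$$
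For $\omega^t$ this is at least $K^{-O(1)}$, by Lemma 3. By Lemma 6, the non-flat triples have total coefficient at least $K^{-O(1)}$. By Lemma 6 and (5), the left side of (6) for $\omega_k$ is at least $M^{-2}(K^{-O(1)}-|\eta|)$. Both weights in (6) are at most $K$, so $[v,w,w']_p\ge M^{-3}$ if $C$ is large. $\square$

### 3.2 Seam Shifter

The weightings $\omega_k$ and $\omega_{k-1}$ may differ on many edges, because degrees and face sizes are unbounded. We first identify changes to many weights that cost only one polynomial factor.

Let $\hat G$ be obtained from $G$ by deleting the outer edges and identifying the roots. The vertices of its dual $\hat G^*$ are the inner faces of $G$. We regard the two graphs as having the same edges, with weights $\omega$ in $\hat G$ and $1/\omega$ in $\hat G^*$. The complement of the random spanning tree of either graph is the random spanning tree of the other.

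**Lemma 8.** *Let $H$ be $\hat G$ or $\hat G^*$, and let $T$ be its random spanning tree. Let $Y$ be a path in $H$, possibly a single vertex, such that*

1. *the edges of $Y$ have a common endpoint in the dual of $H$, and*
2. *$\sum_{e\in Y}\Pr[e\notin T]\le1/2$.*

*Take any edges that are not in $Y$ but have an endpoint in $Y$, and divide their weights in $H$ by factors in $[1,\Lambda]$. Then the area of each inner face decreases by a factor of at most $2(3n)^6\Lambda^{42}$.*

**Proof:** It suffices to treat a triangle spanned by three vertices $a,b,c$ of a face. The spanning trees of $\hat G$ are the $\{r_1,r_2,r_3\}$-forests of $G$. By Lemma 6, twice the area of the triangle is the probability of the event $\mathcal E$ that $a,b,c$ lie in different trees of this forest.

A forest in $\mathcal E$ has two *certificates*. The first is the union of its three paths from $a,b,c$ to the roots. The second is the set of inner edges joining different trees. The edges leaving one tree form a minimal cut of $G$, so its inner edges form a path in $\hat G^*$. Hence the second certificate is a union of three paths in $\hat G^*$.

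Any forest containing a given first certificate belongs to $\mathcal E$ and has that certificate. The same holds for any forest avoiding a given second certificate. Consequently, for either choice of $H$, there are two partitions
$$\mathcal E=\bigsqcup_\gamma\{\gamma\subseteq T\}=\bigsqcup_\theta\{\theta\cap T=\emptyset\},$$
where each $\gamma$ is a union of three paths in $H$ and each $\theta$ is a union of three paths in its dual.

By condition 1, each $\theta$ contains at most six edges of $Y$. By (F1) and condition 2, given $\theta\cap T=\emptyset$, all other edges of $Y$ are in $T$ with probability at least $1/2$. Therefore
$$\tfrac12\Pr[\mathcal E]\le\sum_{A\subseteq E(Y),\,|A|\le6}\ \sum_\gamma\Pr[\gamma\cup(E(Y)\setminus A)\subseteq T].\tag{7}$$

Consider a nonzero term. Its edge set is acyclic, and $Y-A$ has at most seven components. In a forest, a path meets a subtree in a connected set, so at most two of its edges touch the subtree without belonging to it. Hence the edge set contains at most $3\cdot2\cdot7=42$ edges whose weights are decreased.

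Decreasing one of these edges reduces the term by a factor of at most $\Lambda$. By (F1), decreasing any other edge does not reduce it. For the new weights and a fixed $A$, the inner sum in (7) is at most the new probability of $\mathcal E$. There are at most $(3n)^6$ choices of $A$, and the lemma follows. $\square$

When $Y$ is a single vertex, both conditions are vacuous. So *lowering weights at one vertex*, or *raising weights on one face*, costs only a polynomial factor.

Let $2\le k\le\kappa$. Let $e_1,\dots,e_d$ be the edges between $V_k$ and $G_{k-1}$ from left to right, and let $f_i$ be the face between $e_i$ and $e_{i+1}$. If $|V_k|>1$, then $d=2$. SEAM SHIFTER turns $\omega_k$ into $\omega_{k-1}$ in five stages. It changes one edge at a time and skips outer edges.

1. Lower $e_2,\dots,e_{d-1}$ to $1/M$.
2. Raise the edges of $R_{k-1}$ that are not in $R_k$ to $M$.
3. Lower $e_1$ and $e_d$ to $1/M$.
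4. Raise the edges between $V_k$ and $U_k$ to their weights in $\omega^t$.
5. Lower the edges inside $V_k$ to their weights in $\omega^t$.

**Lemma 9.** *There is a sequence of $K^{O(1)}$-sound weightings from $\omega^s$ to $\omega^t$ in which consecutive weightings differ on one edge and every edge changes at most three times.*

**Proof:** Run SEAM SHIFTER for $k=\kappa,\dots,2$. Then raise the inner edges at $r_1$ and $r_2$, one at a time, to their weights in $\omega^t$. The weight of an edge $e$ runs through a subsequence of $\omega^s(e),M,1/M,\omega^t(e)$.

The weighting $\omega_1$ and all later ones arise from $\omega^t$ by lowering weights at one vertex of $\hat G$. They are $M^{O(1)}$-sound by Lemma 8. Together with Lemma 7, this shows that every $\omega_k$ is $M^{O(1)}$-sound. We now obtain each remaining weighting from $\omega_k$ or $\omega_{k-1}$ by at most four applications of Lemma 8, with $\Lambda=M^2$.

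For Stages 1–3, start from $\omega_k$. Stage 1 lowers weights at one vertex. For Stage 2, take $H=\hat G^*$ and $Y=(f_1,\dots,f_{d-1})$. The edges $e_2,\dots,e_{d-1}$ of $Y$ share a vertex of $\hat G$. After Stage 1, the ends of each of them are joined in $\hat G$ by a path with weights at least $1/K$, through $e_1$ and $G_{k-1}$. By (F2), each lies in the random tree of $\hat G$ with probability at most $nK/M$, so condition 2 holds. Every raised edge lies on some $f_i$, as required. Stage 3 changes two edges, with one application each.

For Stages 4 and 5, start from $\omega_{k-1}$ and go backward. Undoing Stage 5 raises weights on the face $f_1$. To undo Stage 4, take $H=\hat G$ and let $Y$ be the path on $V_k$, whose edges all lie on $f_1$. At this point the edges of $Y$ have weight $M$, and all other edges touching $Y$ have weight at most $K$. Apply (F3) to the cuts around the initial segments of $Y$. Each edge of $Y$ is absent from $T$ with probability at most $3nK/M$, so condition 2 holds again.

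Lemma 8 allows any subset of the eligible edges to change, so it also covers partly completed stages. $\square$

### 3.3 The Algorithm

Let $P_s$ and $P_t$ be equivalent polyhedra with resolution at least $\delta\le1/2$. With one linear step each, which does not affect the resolution, give them diameter $1$ and move the barycenter of their vertices to the origin. They are now $Q$-tame for some $Q=\delta^{-O(1)}$ with $Q\ge 2n$.

Suppose first that there is a triangular face. Lemmata 4 and 2 take the two polyhedra to $P(\omega^s)$ and $P(\omega^t)$, where both weightings are $Q^{O(1)}$-sound. Lemmata 9, 5, and 3 join these by a $Q^{O(1)}$-tame morph with at most $3(3n-9)$ linear steps.

Suppose next that there is no triangular face. By Euler's formula there is a vertex of degree three. Hence the polars $P_s^\circ$ and $P_t^\circ$, which are equivalent and $Q^{O(1)}$-tame, have a triangular face. They have the same number of edges as $P_s$. Construct for them the morph from $P(\omega^s)$ to $P(\omega^t)$ as above.

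By Lemma 3, all polyhedra of this morph contain a common ball of radius $Q^{-O(1)}$. Take its center as the origin, and take the polar at every instant. By Lemma 5, each face inequality has the form $\langle\nu(t),x\rangle\le h(t)$ with $\nu$ and $h$ affine in $t$. So the polar vertices $\nu(t)/h(t)$ perform straight steps, and the polar morph is $Q^{O(1)}$-tame.

It remains to attach the ends. Let $B$ be the admissible map from $P_s^\circ$ to $P(\omega^s)$, and let $E=\operatorname{diag}(-1,-1,-1,1)$. Then $EB^{-\mathsf T}E$ maps $P_s$ to $P(\omega^s)^\circ$. Its denominator at a vertex is the value at the origin of an affine function that is nonnegative on $P(\omega^s)$ and has coefficient norm at least $Q^{-O(1)}$. Because of the ball, this value is at least $Q^{-O(1)}$. Thus the map is $Q^{O(1)}$-admissible and Lemma 2 applies. The same holds for $P_t$.

In both cases there are at most $3(3n-9)+12$ steps. We have proved the following.

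**Theorem 3.** *Let $P_s$ and $P_t$ be equivalent convex polyhedra with $n$ vertices and resolution at least $\delta\le1/2$. There is a convex morph from $P_s$ to $P_t$ with at most $9n$ straight steps whose resolution is at least $\delta^{O(1)}$ at every instant. If the polyhedra have a triangular face, all but two steps are linear.*

## 4 Linear Steps and Grid Coordinates

Replacing a straight step by many short linear steps need not keep the faces planar. We show instead that any two nearby equivalent polyhedra are joined by $O(n)$ exact linear steps.

### 4.1 Normals and Face Areas

Let $P$ be $Q$-tame, with volume $V$. For each face $f$, let $\nu_f$ be its outer unit normal, $a_f$ its area, and $h_f$ the distance of its plane from a fixed interior point.

The edge $e$ between $f$ and $g$, directed counterclockwise around $f$, is the vector $W_{fg}\,\nu_f\times\nu_g$. Here $W_{fg}=|e|/\sin\theta_{fg}$, where $\theta_{fg}$ is the angle between the normals. Complete $W$ to a symmetric matrix by setting $W_{ff}=-\sum_{g\neq f}W_{fg}\cos\theta_{fg}$ and putting zeros elsewhere. This matrix was studied by Lovász [19] and Izmestiev [17].

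Let $\nu$ be the matrix with rows $\nu_f$. Since each face closes up, $W\nu=0$. Moving each face plane outward by $tc_f$ changes $a_f$ by $t(Wc)_f+O(t^2)$, because changes at the corners affect only the quadratic term. In particular, $Wh=2a$.

We use the stability of the anisotropic isoperimetric inequality in the following special case.

**Theorem 4** (Figalli, Maggi, and Pratelli [14]). *There is an absolute constant $c_0>0$ with the following property. If $P'$ has the same face normals as $P$, face areas $a'_f$, and volume $V'$, then*
$$\sum_f h_fa'_f\ge3V^{1/3}V'^{2/3}(1+c_0A^2).$$
*Here $AV'$ is the least volume of the symmetric difference between $P'$ and a translate of $(V'/V)^{1/3}P$.*

**Lemma 10.** *For every vector $c$ indexed by the faces, there is $y\in\mathbb R^3$ with $\|c-\nu y\|\le Q^{O(1)}\|Wc\|$.*

**Proof:** We have $2\langle a,c\rangle=\langle h,Wc\rangle$ and $\langle a,h\rangle=3V$. So we can make $\langle a,c\rangle=0$ by subtracting a multiple of $h$, which changes $c$ and $Wc$ by at most $Q^{O(1)}\|Wc\|$. Subtracting $\nu y$ changes neither $Wc$ nor $\langle a,c\rangle$. We may therefore also assume that $c$ is orthogonal to the columns of $\nu$.

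Move the planes by $tc$, for small $t>0$, and put $S=\langle c,Wc\rangle$. The derivative of the volume is $\sum_f c_fa_f(t)=St+O(t^2)$. Hence
$$V(t)=V+\tfrac12St^2+O(t^3),$$
$$\sum_fh_fa_f(t)=3V(t)-t\sum_f c_fa_f(t)=3V+\tfrac12St^2+O(t^3).$$
Also $3V^{1/3}V(t)^{2/3}=3V+St^2+O(t^3)$. Theorem 4 gives
$$-S\ge6c_0V\limsup_{t\to0}\,(A/t)^2 .$$

In particular $A=O(t)$, so the optimal translations are $O(t)$. Along a subsequence they equal $ty+o(t)$ for some $y$, and then
$$AV/t\ \longrightarrow\ \sum_fa_f\,|c_f-\langle\nu_f,y\rangle|\ \ge\ Q^{-O(1)}\|c\|.$$
Thus $\|c\|\,\|Wc\|\ge -S\ge Q^{-O(1)}\|c\|^2$. $\square$

### 4.2 Linearizing a Morph

**Lemma 11.** *There is a constant $c$ with the following property. If $P$ is $Q$-tame, $P'$ is equivalent to $P$, and corresponding vertices are within $Q^{-c}$, then there is a $2Q$-tame morph from $P$ to $P'$ with $O(n)$ linear steps.*

**Proof:** We distinguish two cases.

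- If $P$ has a vertex $v_0$ of degree three, call its three faces *special*, and delete $v_0$ from the graph.
- Otherwise $P$ has a triangular face $f_0$. Call $f_0$ and its three neighbors *special*, delete the edges of $f_0$, and let $v_0$ be a vertex not on $f_0$.

The remaining graph $G^-$ is connected. All but one of its faces are non-special faces of $P$, and each of its edges lies on a non-special face. Call three consecutive faces around $v_0$ *pinned*.

Consider a square linear system with an unknown vector $\nu_f$ for each face other than $f_0$. It requires $(W\nu)_f=0$ for each non-special face and prescribes the vectors of the pinned faces. The normals of $P$ solve it. We claim that its inverse has norm at most $Q^{O(1)}$.

Let $b$ be a vector supported on the non-special faces. Combining their rows with coefficients $b$ gives $Wb$, whose entry at $f_0$, if present, is zero. By Lemma 10, $b$ is within $Q^{O(1)}\|Wb\|$ of some $\nu y$. It vanishes on the special faces, three of whose normals have determinant at least $Q^{-O(1)}$ in absolute value. Hence $\|y\|$ and $\|b\|$ are at most $Q^{O(1)}\|Wb\|$. So the non-special rows have least singular value at least $Q^{-O(1)}$, and their kernel is spanned by the three columns of $\nu$. The pinned normals also have determinant at least $Q^{-O(1)}$ in absolute value, which proves the claim.

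By an affine map close to the identity, which costs one linear step, we may assume that $P'$ has the same pinned normals as $P$ and shares with it the position of one vertex of $G^-$. The matrix $W'$ of $P'$ differs from $W$ by at most $Q^{O(1)-c}$.

We change $W$ into $W'$ on the entries used by the system. First, for each edge of $G^-$ between faces $f$ and $g$, add a multiple of $(\mathbf 1_f+\mathbf 1_g)(\mathbf 1_f+\mathbf 1_g)^{\mathsf T}$. Then correct the diagonal entries one at a time. These are $O(n)$ small updates of rank one, and we perform each continuously.

At every instant, solve the system and give each edge of $G^-$ the vector $W_{fg}\,\nu_f\times\nu_g$. The non-special faces close up, so these vectors determine the vertices of $G^-$ once the shared vertex is fixed. In the first case, place $v_0$ at the intersection of the three pinned planes. Every face is planar: $f_0$ is a triangle, and the vertices of any other face $f$ lie in a plane orthogonal to $\nu_f$. All vertices stay within $Q^{O(1)-c}$ of their positions in $P$, so Lemma 1 applies. By uniqueness of the solution, we end at $P'$.

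Finally, each update is a linear step. By the Sherman–Morrison formula, the solution during an update is $\nu_f+\tau\beta_fm$, for a fixed vector $m$, fixed scalars $\beta_f$, and a monotone parameter $\tau$. Since $m\times m=0$, every product $\nu_f\times\nu_g$ is affine in $\tau$. So is every edge vector whose coefficient $W_{fg}$ is unchanged. The one remaining edge vector, if any, is affine because a non-special face containing it closes up. In the first case $v_0$ also moves affinely, as the pinned planes have fixed normals. $\square$

Apart from its first and last steps, which are linear, the morph of Theorem 3 is $\delta^{-O(1)}$-tame. Its vertices therefore have speed at most $\delta^{-O(1)}$. Cut it into $\delta^{-O(1)}$ time intervals that are short enough for Lemma 11, and apply the lemma to each.

**Theorem 5.** *Any two equivalent convex polyhedra with resolution at least $\delta\le1/2$ are joined by a convex morph with $\delta^{-O(1)}$ linear steps whose resolution is at least $\delta^{O(1)}$ at every instant.*

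For simplicial polyhedra we can also round the frames, as Demaine and Schulz [11] do for a single stacked polytope.

**Theorem 6.** *Let $P_s$ and $P_t$ be equivalent simplicial polyhedra with $n$ vertices and integer coordinates in $[-N,N]$, where $N\ge2$. They are joined by a convex morph of resolution at least $N^{-O(1)}$ whose frames have integer coordinates of absolute value at most $N^{O(1)}$. The morph can be chosen to have either $N^{O(1)}$ linear steps, or $O(n)$ straight steps of which all but two are linear.*

**Proof:** Each face plane has an integer equation with normal vector of length $O(N^2)$. So both polyhedra are $N^{O(1)}$-tame, and the morphs of Theorems 3 and 5 are $Q$-tame for some $Q=N^{O(1)}$.

Let $L$ be an integer equal to a sufficiently large constant power of $N$. Round the coordinates of every frame to multiples of $1/L$, keeping the values $\lambda_v$. At every instant each vertex is displaced by at most $1/L$. Triangles are always planar, so Lemma 1 applies. Multiply all coordinates by $L$, and add linear steps from $P_s$ to $LP_s$ and from $LP_t$ to $P_t$. $\square$

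## 5 A Lower Bound

Let $n=3k$ with $k\ge2$, and let $0<\theta<2\pi/3$. For $i=1,\dots,k$, let $T_i$ be a horizontal equilateral triangle centered on the $z$-axis, with circumradius $3^{-i}$ and with a vertex $v_i$ at polar angle $i\theta$. Place $T_{i+1}$ above $T_i$.

The convex hull of two consecutive triangles is an antiprism whose labeled graph does not depend on $\theta$. The projection of $T_{i+1}$ lies strictly inside $T_i$, so the lateral faces are upper faces, with slopes proportional to the vertical gap. If the gaps decrease fast enough, then the union of the antiprisms is a simplicial polyhedron $P_\theta$. All these polyhedra are equivalent.

For any polyhedron equivalent to $P_\theta$, consider the directed line from the barycenter of $T_1$ to that of $T_k$. It meets the boundary only at these two points. Let $\Theta$ be the total signed angle through which the path $v_1\cdots v_k$ turns about this line. Then $\Theta$ varies continuously during a convex morph.

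**Lemma 12.** *A straight step of a convex morph changes $\Theta$ by at most $7\pi$.*

**Proof:** The angle $\Theta$ is a multiple of $\pi$ exactly when $v_1$, $v_k$, and the two barycenters are coplanar. After clearing the denominators of the six vertices involved, this is a polynomial equation of degree at most six in $t$. If it holds identically, then $\Theta$ is constant. Otherwise $\Theta$ meets at most six multiples of $\pi$. $\square$

**Theorem 7.** *There are equivalent simplicial polyhedra with $n$ vertices such that every convex morph between them has $\Omega(n)$ straight steps.*

**Proof:** For $P_\theta$ we have $\Theta=(k-1)\theta$. The values for $P_{\pi/6}$ and $P_{\pi/2}$ differ by $(k-1)\pi/3$. By Lemma 12, at least $(k-1)/21$ steps are needed. $\square$

## 6 Conclusions

We have shown that Steinitz's deformation theorem holds with a polynomial loss of resolution and an asymptotically optimal number of straight steps. The exponents in our proofs are large, and we have not tried to reduce them.

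Two questions remain. First, can polynomial resolution be achieved with $O(n)$ steps that are all linear? Theorem 5 uses a number of steps polynomial in $1/\delta$. When there is a triangular face, the only obstacle is the projective map in Lemma 4.

Second, does Theorem 6 extend to polyhedra with arbitrary faces? Rounding destroys the planarity of such faces, which is also an obstacle to realizing a single polyhedron on a small grid [11, 21].

## References

1. S. Alamdari et al. How to morph planar graph drawings. *SIAM J. Comput.* 46(2):824–852, 2017.
2. P. Angelini, G. Da Lozzo, G. Di Battista, F. Frati, M. Patrignani, V. Roselli. Morphing planar graph drawings optimally. *ICALP*, 2014. arXiv:1402.4364.
3. P. Angelini, G. Da Lozzo, F. Frati, A. Lubiw, M. Patrignani, V. Roselli. Optimal morphs of convex drawings. *SoCG*, 2015. arXiv:1503.09021.
4. F. Barrera-Cruz et al. How to morph a tree on a small grid. arXiv:1909.07093, 2019.
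5. F. Barrera-Cruz, P. Haxell, A. Lubiw. Morphing Schnyder drawings of planar triangulations. *Discrete Comput. Geom.* 61, 2019.
6. T. Biedl, A. Lubiw, J. Spalding-Jamieson. Morphing planar graph drawings via orthogonal box drawings. *GD*, 2024. arXiv:2409.04074.
7. S. S. Cairns. Deformations of plane rectilinear complexes. *Amer. Math. Monthly* 51:247–252, 1944.
8. S. Chaiken. A combinatorial proof of the all minors matrix tree theorem. *SIAM J. Algebraic Discrete Methods* 3, 1982.
9. E. W. Chambers, J. Erickson, P. Lin, S. Parsa. How to morph graphs on the torus. *SODA*, 2021.
10. E. B. Curtis, D. Ingerman, J. A. Morrow. Circular planar graphs and resistor networks. *Linear Algebra Appl.* 283, 1998.
11. E. D. Demaine, A. Schulz. Embedding stacked polytopes on a polynomial-size grid. *Discrete Comput. Geom.* 57, 2017. arXiv:1403.7980.
12. G. Di Battista, F. Frati. From Tutte to Floater and Gotsman: On the resolution of planar straight-line drawings and morphs. *Discrete Math. Theor. Comput. Sci.* 27(2), 2025.
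13. J. Erickson, P. Lin. Planar and toroidal morphs made easier. *GD*, 2021. arXiv:2106.14086.
14. A. Figalli, F. Maggi, A. Pratelli. A mass transportation approach to quantitative isoperimetric inequalities. *Invent. Math.* 182:167–211, 2010.
15. M. S. Floater, C. Gotsman. How to morph tilings injectively. *J. Comput. Appl. Math.* 101, 1999.
16. S. Fomin. Loop-erased walks and total positivity. *Trans. Amer. Math. Soc.* 353, 2001.
17. I. Izmestiev. The Colin de Verdière number and graphs of polytopes. *Israel J. Math.* 178, 2010.
18. G. Kant. Drawing planar graphs using the canonical ordering. *Algorithmica* 16:4–32, 1996.
19. L. Lovász. Steinitz representations of polyhedra and the Colin de Verdière number. *J. Combin. Theory Ser. B* 82, 2001.
20. R. Lyons, Y. Peres. *Probability on Trees and Networks*. Cambridge University Press, 2016.
21. A. Ribó Mor, G. Rote, A. Schulz. Small grid embeddings of 3-polytopes. *Discrete Comput. Geom.* 45, 2011. arXiv:0908.0488.
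22. J. Richter-Gebert. *Realization Spaces of Polytopes*. Lecture Notes in Mathematics 1643, Springer, 1996.
23. E. Steinitz, H. Rademacher. *Vorlesungen über die Theorie der Polyeder*. Springer, 1934.
24. W. T. Tutte. How to draw a graph. *Proc. London Math. Soc.* 13:743–767, 1963.
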